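# Exact weak-force exponents for coherent transport of a Fermi gas through periodic, quasi-periodic and random arrays of potential wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-polarized fermions in a tilted optical lattice realize phase-coherent transport under a constant force. We determine the exact exponential rate at which their transmittivity vanishes at weak force. The result holds for any stationary ergodic tight-binding array with bounded parameters and non-degenerate hopping, at any modulation strength, outside a set of forces of vanishing relative measure. We obtain (i) the envelope of every eigenstate of the tilted array; (ii) a Breit–Wigner formula valid to exponential accuracy at every energy; and (iii) a variational formula for all energy moments of the transmittivity, including its average over the Fermi sea. That average behaves as a power $\theta$ of the off-resonance transmittivity. We find $\theta=1$ for a periodic double-well lattice, $\theta=1/2$ for a gapless random array, and $1/2<\theta<1$ for a Fibonacci array at almost every Fermi energy. For a weakly modulated Fibonacci array at half filling, $\theta$ is given by an explicit series and lies between 0.72 and 0.80.

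*Keywords:* Coherent transport; Optical lattices; Zener tunneling; Resonant tunneling; Fibonacci chain; Anderson localization.

## 1. Introduction

The coherent conductance of a one-dimensional chain is fixed by its transmittivity [1]. In a long unbiased chain the transmittivity at a typical energy decays at a rate set by the Lyapunov exponent $\gamma$, which the Thouless formula relates to the density of states [2]. A Fermi sea, however, samples a whole interval of energies. In a random chain this interval contains exponentially narrow resonances, and it was argued long ago that those due to states near the middle of the sample carry most of the current [3,4].

Cold atoms allow these questions to be posed for a chosen sequence of wells under a controlled force, as the observation of long-lived Bloch oscillations of fermions illustrates [5]. Bakhtiari, Vignolo and Tosi [6] reduced a tilted array to an effective dimer and computed numerically the transmittivity $\mathcal T(E)$ and its Fermi-sea average $\bar{\mathcal T}$. They treated single-well, double-well, Fibonacci and random arrays of 200 sites. The last two showed strongly reduced and qualitatively similar transmission, which they attributed to localization.

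Analytical results cover parts of this problem. Tunneling across a gap of a periodic lattice is described by Zener's theory and its developments [7]. Disordered continuum models in a field were analyzed in [8], and the distribution of the transmission of a biased disordered waveguide was obtained in [9]. Gorodetski and Kleptsyn's law of large numbers for non-identically distributed matrices [10] controls an independent random chain at one fixed energy. Tilted Fibonacci chains have been studied numerically and perturbatively [11].

The closest rigorous results on the energy integral concern untilted chains. The integral tends to zero exactly when the energy window contains no absolutely continuous spectrum [12], and exponential upper bounds are known for the Anderson model [13]. Fixed-energy results do not determine the integral, since it can be dominated by an exponentially small set of energies. To our knowledge its exponent has not been established for a tilted Fibonacci or random array.

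In this work we find that exponent for a general array. Let $f=Fd$ be the energy drop between neighboring wells. In the configuration of [6], where atoms with energies up to $E_F$ leave on reaching the top $E_{\max}$ of the spectrum $\Sigma$ of the untilted array, we prove that

$$
f\ln\bar{\mathcal T}\;\longrightarrow\;-2\min_{\epsilon\in\Sigma\cap[E_F,E_{\max}]}\ \max\Big\{\int_{E_F}^{\epsilon}\gamma,\ \int_{\epsilon}^{E_{\max}}\gamma\Big\}
\tag{1}
$$

as $f\to0$ through a set of density one. No independence, arithmetic condition or positivity of $\gamma$ is assumed. The main obstacle is the possibility of several simultaneous resonances, and we use the force itself to exclude them.

The paper is organized as follows. Section 2 presents the model, derives the general result and shows that some forces must be excluded. Section 3 applies the result to the four arrays of [6]. Section 4 contains our conclusions.

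## 2. The tight-binding model and the transmittivity at weak force

The one-particle Hamiltonian is $H=J-fX$, where $X|n\rangle=n|n\rangle$ and

$$
J=\sum_{n\in\mathbb Z}\Big\{e_n|n\rangle\langle n|+t_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)\Big\}.
$$

We write $H_{m,n}$ and $J_{m,n}$ for the restrictions to the sites $m,\dots,n$, and make three assumptions.

- **(A)** The parameters are real, with $|e_n|\le C_0$ and $C_0^{-1}\le|t_n|\le C_0$.
- **(B)** As $N\to\infty$, the normalized eigenvalue counting measure of $J_{1,N}$ converges weakly to a measure $\nu$, and $N^{-1}\sum_{n=1}^N\ln|t_n|$ converges to a number $\ln\bar t$.
- **(C)** The spectrum $\Sigma$ of $J$ equals the support of $\nu$.

Given (A), conditions (B) and (C) hold for almost every realization of any stationary ergodic array [14]. They also hold for every periodic array and, by minimality and unique ergodicity, for every Fibonacci array.

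Define

$$
P_{m,n}(z)=\frac{\det(z-H_{m,n})}{|t_m\cdots t_n|},\qquad
\gamma(z)=\int\ln|z-\epsilon|\,d\nu(\epsilon)-\ln\bar t ,
\tag{2}
$$

with $P=1$ for an empty segment. The second expression is the Thouless formula for the Lyapunov exponent [2,14]. For $m\le n$, Cramer's rule gives

$$
\big|\langle m|(z-H_{1,N})^{-1}|n\rangle\big|=\frac{|P_{1,m-1}(z)\,P_{n+1,N}(z)|}{|t_n\,P_{1,N}(z)|}.
\tag{3}
$$

Take $f=0$, $m=1$ and $n=N$. The left side is at most $1/|\mathrm{Im}\,z|$, so $\gamma\ge0$ off the real axis. Monotone convergence extends this to the axis. Since $\gamma$ is also locally bounded above, $\Phi(\epsilon)=\int_0^\epsilon\gamma$ is non-decreasing and locally Lipschitz. Off $\Sigma$ the function $\gamma$ is harmonic, and hence strictly positive.

An atom of energy $E$ has the local energy $E+fn$ at site $n$. We define the action between two sites as

$$
s_E(m,n)=|\Phi(E+fn)-\Phi(E+fm)|.
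$$

We fix $L>0$ and consider segments of $[1,L/f]$. Energies are restricted to a fixed compact interval, large enough to contain the spectra of all these segments. The notation $x\lesssim y$ means $x\le e^{o(1)/f}y$ as $f\to0$, uniformly in all sites and energies involved. We write $x\doteq y$ if also $y\lesssim x$. Powers of $f$ are negligible in this notation. The letter $C$ denotes constants independent of $f$.

### 2.1 Level repulsion produced by the force

In one dimension, two close levels of a chain imply close levels of two disjoint parts of it. Klopp and Shirley used this principle for random operators, averaging over the disorder [15]. Goldstein and Schlag removed resonances of quasi-periodic operators by varying the frequency [16]. We use an interlacing form of the principle and vary the force. This requires no assumption on the sequence of wells.

**Lemma 1.** *Consider $J-fX$ on any $N$ consecutive sites, and let $r>0$.*

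*(a) The set of $f$ for which two eigenvalues lie within $r$ of each other has Lebesgue measure at most $N^3r/3$.*

*(b) For an integer $p\ge1$, the set of $f$ for which some interval of length $r$ contains at least $4p$ eigenvalues has measure at most $N^3r/(2p^4)$.*

*Proof.* Label the sites $1,\dots,N$. The eigenvalues of a segment $[m,n]$ are simple and analytic in $f$, with slope $-\langle X\rangle\in[-n,-m]$. The difference between an eigenvalue of $[1,m]$ and one of $[m+k,N]$ therefore has slope at least $k$. Such a pair is within $r$ on a set of forces of measure at most $2r/k$.

Let $\#[m,n]$ count the eigenvalues of $H_{m,n}$ in the interval of length $r$ under consideration. By Cauchy interlacing, deleting $k$ sites changes such a count by at most $k$.

(a) Let $m$ be the first site with $\#[1,m]\ge1$. Deleting site $m$ gives
$$\#[1,m-1]+\#[m+1,N]\ge1 .$$
The first term vanishes, so both $[1,m]$ and $[m+1,N]$ have an eigenvalue in the interval. Summing over cuts and pairs bounds the measure by $2r\sum_m m(N-m)\le N^3r/3$.

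(b) Let $m$ be the first multiple of $p$ with $\#[1,m]\ge p$. Then $\#[1,m]<2p$. Deleting the next $p$ sites shows that $\#[m+p+1,N]\ge p$. These two segments thus have at least $p^2$ pairs of eigenvalues within $r$. For fixed $m$, the integral over $f$ of the number of such pairs is at most $(N^2/4)(2r/p)$. Markov's inequality and a sum over at most $N/p$ values of $m$ give the claim. ∎

### 2.2 Determinants and wave functions

Slightly off the real axis, the determinants follow from a local-density argument of the kind used for orthogonal polynomials with varying coefficients [17].

**Lemma 2.** *If $\eta=\eta(f)$ tends to zero sufficiently slowly, then $|P_{m,n}(E+i\eta)|\doteq e^{s_E(m,n)/f}$. No forces need to be excluded.*

*Proof.* First fix $\eta,\kappa>0$ and put $h(x)=\ln|E+i\eta-x|$. We evaluate $f\,\mathrm{tr}\,h(H_{m,n})$ by cutting the chain at the multiples of $\lfloor\kappa/f\rfloor$.

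There are boundedly many cuts, each of rank two, so they contribute $O(f)$. The incomplete blocks at the ends contribute $O(\kappa)$. Replacing $fX$ by a constant in each complete block moves its eigenvalues by at most $\kappa$, and contributes $O(\kappa)$ in total. The constants may depend on $\eta$.

Each complete block is the difference of two initial segments, so (B) gives its limiting level distribution and its mean of $\ln|t_n|$. The convergence is uniform in $E$ by equicontinuity. Letting $f\to0$ and then $\kappa\to0$ yields

$$
f\ln|P_{m,n}(E+i\eta)|=\int_{fm}^{fn}\gamma(E+x+i\eta)\,dx+o(1).
$$

By Eq. (2), $\gamma(\epsilon+i\eta)-\gamma(\epsilon)$ is non-negative and has total integral $\frac12\int\ln(1+\eta^2/x^2)\,dx=\pi\eta$. A diagonal choice of $\eta(f)$ completes the proof. ∎

Lemma 1 now lets us pass to real energies.

**Lemma 3.** *There is a set $\mathcal F$ of forces with $|\mathcal F\cap(0,f)|/f\to1$ such that, as $f\to0$ in $\mathcal F$, every segment has level spacings at least $f^7$ and*

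$$
|P_{m,n}(E)|\doteq e^{s_E(m,n)/f}\ \mathrm{dist}\big(E,\mathrm{spec}\,H_{m,n}\big).
\tag{4}
$$

*Proof.* Work in a dyadic range $f_0/2<f\le f_0$ and put $N_0=\lceil2L/f_0\rceil$. We may take the $\eta$ of Lemma 2 constant on this range and at least $f_0^{1/2}$.

Apply Lemma 1(a) with $r=f_0^7$ to every segment of $[1,N_0]$. This excludes forces of total measure $O(N_0^5f_0^7)=O(f_0^2)$.

Next apply Lemma 1(b) to $[1,N_0]$ for each dyadic $r\in[f_0/2,1]$, with $p=\lceil\eta^{-1/10}r^{1/5}/f_0\rceil$. This excludes a measure at most $Cf_0\eta^{2/5}\sum_r r^{1/5}=o(f_0)$.

The remaining forces form $\mathcal F$. A segment can be isolated by deleting two sites. Hence, for $f\in\mathcal F$ and $r\ge f$, any segment has at most $C\eta^{-1/10}r^{1/5}/f$ eigenvalues within $r$ of any energy.

If $E_j$ are the eigenvalues of the segment, then

$$
\ln\frac{|P_{m,n}(E+i\eta)|}{|P_{m,n}(E)|}=\frac12\sum_j\ln\Big(1+\frac{\eta^2}{(E-E_j)^2}\Big).
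\tag{5}
$$

The nearest eigenvalue contributes $-\ln|E-E_j|+O(|\ln\eta|)$. Let $n(r)$ count the other eigenvalues within $r$ of $E$. It vanishes for $r<f^7/2$, so these contribute

$$
\int_{f^7/2}^\infty\frac{\eta^2\,n(r)\,dr}{r(r^2+\eta^2)}
\le\frac{C\eta^{-1/10}}{f}\big(f^{1/5}|\ln f|+\eta^{1/5}\big)=\frac{o(1)}{f}.
$$

Here we used $n(r)\le n(f)$ for $r\le f$. Lemma 2 now gives Eq. (4). ∎

From now on $f\in\mathcal F$ unless stated otherwise.

**Theorem 1.** *Let $\psi$ be a normalized eigenvector of $H_{1,N}$ with eigenvalue $E_j$, and put $\psi(0)=\psi(N+1)=0$. If $|\psi(c)|\ge f^4$ at a site $c$, then*

$$
|\psi(n)|+|\psi(n+1)|\doteq e^{-s_{E_j}(c,n)/f},\qquad0\le n\le N .
\tag{6}
$$

*If $|\psi|$ is maximal at $c$, then $E_j+fc$ lies within $Cf^{1/4}$ of $\Sigma\cup\{E_j,E_j+fN\}$.*

*Proof.* Letting $E\to E_j$ in Eq. (4) gives $|P'_{1,N}(E_j)|\doteq e^{s_{E_j}(1,N)/f}$. The residue of Eq. (3) then gives

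$$
|\psi(m)\psi(n)|\lesssim e^{-s_{E_j}(m,n)/f},
\tag{7}
$$

which implies the upper bound in Eq. (6).

Conversely, the eigenvalue equation expresses $\psi(c)$ linearly through $\psi(n)$ and $\psi(n+1)$. The coefficients are transfer-matrix entries, that is, bounded multiples of the determinants $P$ of the intervening segments. They are $\lesssim e^{s_{E_j}(c,n)/f}$, which proves the lower bound.

For the last statement put $R=\lceil f^{-1/2}\rceil$. The claim is immediate if $c$ is within $R+1$ sites of an end. Otherwise let $\phi(n)=\max(1-|n-c|/R,0)\,\psi(n)$. Since $\|\phi\|\ge\max|\psi|$, the commutator of $J$ with the cutoff contributes at most $CR^{-1/2}\|\phi\|$. Thus

$$
\|(J-E_j-fc)\phi\|\le(CR^{-1/2}+fR)\|\phi\|,
$$

which bounds the distance from $E_j+fc$ to $\Sigma$. ∎

We shall also need states at a prescribed position.

**Lemma 4.** *Let $\epsilon_0\in\Sigma$ and $E_0<\epsilon_0$. As $f\to0$ without restriction, there are unit vectors $\phi$, supported where $E_0+fn=\epsilon_0+o(1)$, such that $\|(H-E_0)\phi\|\to0$.*

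*Proof.* Fix a small $\kappa>0$ and take the block $|E_0+fn-\epsilon_0|\le\kappa$. By (B) and (C), for small $f$ the restriction of $J$ to it has at least three eigenvalues within $\kappa$ of $\epsilon_0$. Some normalized combination $\phi$ of their eigenvectors vanishes at both end sites of the block. Extended by zero, it obeys $\|(J-\epsilon_0)\phi\|\le\kappa$, and hence $\|(H-E_0)\phi\|\le2\kappa$. Now let $\kappa\to0$ slowly. ∎

### 2.3 The transmittivity

Atoms enter at site 1 with energies in a compact interval $I$ and leave at site $N=N_f(E)$. We assume that $fN_f(E)\to W(E)$ uniformly, where $W$ is continuous and $0<W<L$. A constant $W$ describes a sample at fixed total bias. The choice $W(E)=E_{\max}-E$ is the configuration of [6].

The leads act on the end sites through self-energies $\xi_{\rm in}$ and $\xi_{\rm out}$. Like $N_f$, these may depend measurably on $E$ and $f$. We require only $|\xi|\le C_0$ and $\mathrm{Im}\,\xi\le-C_0^{-1}$. Chain leads satisfy this when the energy stays away from their band edges, so we take them slightly wider in energy than in [6].

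Let $g$ be the $2\times2$ block of $(E-H_{1,N})^{-1}$ on the sites $1,N$. It is the Green's function of the effective dimer of [6]. With $\Xi=\mathrm{diag}(\xi_{\rm in},\xi_{\rm out})$, the standard expression for the transmittivity [18] reads

$$
\mathcal T(E)=\frac{4\,\mathrm{Im}\,\xi_{\rm in}\,\mathrm{Im}\,\xi_{\rm out}\,|g_{1N}|^2}{|\det(1-\Xi g)|^2}.
\tag{8}
$$

For a local energy $\epsilon\in[E,E+W(E)]$, define the actions to the entrance and to the exit,

$$
a=\Phi(\epsilon)-\Phi(E),\qquad b=\Phi(E+W(E))-\Phi(\epsilon).
$$

Let $K(E)$ consist of the points of $\Sigma$ in $[E,E+W(E)]$ together with the two endpoints. The *total action* and the *mismatch* are

$$
S(E)=a+b=\int_E^{E+W(E)}\gamma,\qquad M(E)=\min_{\epsilon\in K(E)}|a-b| .
\tag{9}
$$

The set $K(E)$ varies continuously in the Hausdorff distance, so $S$ and $M$ are continuous. Also $0\le M\le S$.

**Lemma 5.** *Let $E_j$ be the eigenvalue of $H_{1,N}$ nearest to $E$, with normalized eigenvector $\psi_j$. Uniformly in $E\in I$,*

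$$
\mathcal T(E)\doteq\frac{e^{-2S(E)/f}}{(E-E_j)^2+\Gamma_j^2},\qquad\Gamma_j=|\psi_j(1)|^2+|\psi_j(N)|^2 .
\tag{10}
$$

*Proof.* The matrix $g$ is real symmetric and $\mathrm{Im}\,\Xi^{-1}\ge C_0^{-3}$. Both singular values of $\Xi^{-1}-g$ are therefore at least $C_0^{-3}$, and the larger is at least $\|g\|-C_0$. It follows that

$$
C^{-1}(1+\|g\|)\le|\det(1-\Xi g)|\le C(1+\|g\|+|\det g|).
\tag{11}
$$

Write $g=uu^T/(E-E_j)+g'$ with $u=(\psi_j(1),\psi_j(N))^T$ real. The spacing bound gives $\|g'\|\le2f^{-7}$. Since $uu^T$ has rank one,
$$|\det g|\le\|g'\|\,\Gamma_j/|E-E_j|+\|g'\|^2 .$$
Both outer members of Eq. (11) thus equal $1+\Gamma_j/|E-E_j|$ up to powers of $f$. Finally, Eqs. (3) and (4) give $|g_{1N}|\doteq e^{-S(E)/f}/|E-E_j|$. Substitution in Eq. (8) proves the claim, the case $E=E_j$ following by continuity. ∎

We can now obtain the main result.

**Theorem 2.** *Assume (A)–(C). As $f\to0$ in $\mathcal F$,*

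$$
-f\ln\mathcal T\to2S\quad\text{in }L^1(I),\qquad\qquad -f\ln\sup_I\mathcal T\to2\min_IM,
\tag{12}
$$

*and for every $q>0$*

$$
-f\ln\int_I\mathcal T(E)^q\,dE\;\longrightarrow\;
\begin{cases}
2q\,\min_IS, & q\le\frac12,\\[1mm]
\min_I\,[\,S+(2q-1)M\,], & q\ge\frac12 .
\end{cases}
\tag{13}
$$

*Proof.* We first bound $\mathcal T$ off resonance, then bound the height of all resonances, and finally construct an optimal resonance.

*Step 1: the background.* Let $\Delta(E)$ be the distance from $E$ to the union of the spectra of $H_{1,N}$ for $N\le L/f$. This union has $O(f^{-2})$ points. Equation (10) gives

$$
e^{-2S(E)/f}\lesssim\mathcal T(E)\lesssim e^{-2S(E)/f}\Delta(E)^{-2}.
\tag{14}
$$

For $0<u<1/2$ we have $\int_I\Delta^{-2u}\le C_uf^{-2}$. Jensen's inequality then gives $\int_I|\ln\Delta|=O(|\ln f|)$, which proves the first limit in Eq. (12).

*Step 2: upper bounds.* We claim that

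$$
\mathcal T(E)\lesssim e^{-2M(E)/f}.
\tag{15}
$$

If $|E-E_j|\ge f$, this follows from Eq. (10) and $M\le S$. Otherwise Theorem 1 places the maximum of $|\psi_j|$ at a local energy within $o(1)$ of $K(E)$. On $K(E)$ we have $2\min(a,b)=S-|a-b|\le S-M$. Equation (6) therefore gives $\Gamma_j\gtrsim e^{-(S-M)/f}$, and Eq. (10) gives the claim.

For $0<u<\min(q,1/2)$, apply Eq. (14) to $\mathcal T^u$ and Eq. (15) to $\mathcal T^{q-u}$. Integration gives

$$
\int_I\mathcal T^q\lesssim\exp\Big\{-\frac1f\min_I\big[2uS+2(q-u)M\big]\Big\}.
$$

Letting $u\uparrow\min(q,1/2)$ gives the upper bound on the integral in Eq. (13).

*Step 3: lower bounds.* For $q\le1/2$ the left inequality in Eq. (14) suffices. For $q>1/2$, and for the supremum, continuity reduces the problem to attaining the exponents belonging to each interior point $E_0$ of $I$. If $M(E_0)=S(E_0)$, Eq. (14) again suffices. Otherwise the minimum in Eq. (9) is attained at some $\epsilon_0\in\Sigma$ with $a,b>0$. We fix these values of $a$ and $b$.

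The exit site may depend on the energy, so we locate the resonance in a longer chain, with $N_*=\lfloor L/f\rfloor$ sites. Take $\phi$ from Lemma 4. At least half of its weight lies on eigenvectors of $H_{1,N_*}$ with eigenvalues $E_0+o(1)$. One of these, $\psi$, has $|\langle\psi|\phi\rangle|^2\ge1/(2N_*)$. Hence $|\psi(c)|\ge f^2$ at some site with $E_0+fc=\epsilon_0+o(1)$. Call its eigenvalue $E_*$.

Put $r=e^{-2\min(a,b)/f}$, take any $E$ with $|E-E_*|\le r$, and let $N=N_f(E)$. Expand the restriction of $\psi$ to $[1,N]$ in the eigenvectors of $H_{1,N}$, and evaluate at $c$. Some term satisfies
$$|\langle\psi_j|\psi\rangle\,\psi_j(c)|\ge f^2/N\ge f^4 .$$
Both factors are at most one, so both are at least $f^4$. The two eigenvalue equations give

$$
(E_j-E_*)\langle\psi_j|\psi\rangle=-t_N\,\psi_j(N)\,\psi(N+1).
\tag{16}
$$

By Theorem 1, $|\psi(N+1)|\lesssim e^{-b/f}$, so $E_j=E_0+o(1)$. Theorem 1 applied to $\psi_j$ then gives $|\psi_j(1)|\lesssim e^{-a/f}$ and $|\psi_j(N)|\lesssim e^{-b/f}$. Returning to Eq. (16), we find $|E_j-E_*|\lesssim e^{-2b/f}$.

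Thus $|E-E_j|+\Gamma_j\lesssim r$, and by the spacing bound $E_j$ is the eigenvalue nearest to $E$. Equation (10) yields

$$
\mathcal T(E)\gtrsim r^{-2}e^{-2S(E_0)/f}=e^{-2M(E_0)/f}
$$

on an interval of length $2r=2e^{-[S(E_0)-M(E_0)]/f}$. This gives the remaining lower bounds. ∎

The average in [6] is $\bar{\mathcal T}=\int_I\mathcal TD_{\rm in}\,/\int_ID_{\rm in}$, where $D_{\rm in}$ is the density of states of the incoming lead. For the chain leads described above, $D_{\rm in}$ is bounded above and below on $I$. Setting $q=1$, we finally obtain

$$
-f\ln\bar{\mathcal T}\;\longrightarrow\;\min_I(S+M)=2\min_{E\in I}\ \min_{\epsilon\in K(E)}\max(a,b).
\tag{17}
$$

The current passes through one intermediate level and is limited by the more opaque of the two barriers on either side. The level can sit only where the local energy belongs to $\Sigma$, and $M$ is the cost of this constraint.

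### 2.4 Exceptional forces

Crossings of Wannier–Stark levels are known to enhance tunneling in periodic lattices [7]. The same mechanism makes the restriction to $\mathcal F$ necessary in Theorem 2.

**Proposition 1.** *Suppose that $S$ is minimal on $I$ at $E_1$, and that $(E_1,E_1+W(E_1))$ meets three different gaps of $\Sigma$. Then Eq. (13) with $q=1/2$ fails along some sequence $f\to0$.*

*Proof.* In that interval choose $\epsilon_1$ in the first gap, $\epsilon_2<\epsilon_3$ in the second and $\epsilon_4$ in the third. Let $4\delta$ be their least distance from $\Sigma$. Take an interior point $E_0\in I$ near $E_1$, and for small $f_0$ put $n_i=\lfloor(\epsilon_i-E_0)/f_0\rfloor$.

Define $H'$ and $H''$ on $\ell^2(\mathbb Z)$ by continuing $X$ as a constant on either side of $[n_1,n_2]$ and of $[n_3,n_4]$, respectively. For $f/f_0$ near 1, both have only simple isolated eigenvalues within $\delta$ of $E_0$. By Lemma 4, each has an eigenvalue $E_0+o(1)$ at $f=f_0$. The slopes lie in $[-n_2,-n_1]$ and $[-n_4,-n_3]$. The two eigenvalues therefore meet, at some $f=f_0(1+o(1))$ and $E_*=E_0+o(1)$.

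On the half-line $n\le n_1+\delta/f$, the operator $H'-E_*$ differs from $J-\epsilon_1$ by a potential of size at most $2\delta$. The Combes–Thomas bound, which gives exponential decay of the Green's function at a fixed distance from the spectrum [19], applies there. It applies likewise at the other three edges. Truncating the two eigenvectors to $[n_1,n_2]$ and $[n_3,n_4]$ thus causes errors $O(e^{-\sigma/f})$, with $\sigma>0$ independent of $E_0$. Since $\min_IS>0$, we may assume $2\sigma\le\min_IS$.

The truncated vectors are orthogonal. Every segment containing $[n_1,n_4]$ therefore has two eigenvalues within $r=Ce^{-\sigma/f}$ of $E_*$. For $|E-E_*|\le r$, Lemma 2 and Eq. (5) show that $P_{1,N}$, $P_{2,N}$, $P_{1,N-1}$ and $P_{2,N-1}$ all have modulus $\lesssim r^2e^{S(E_0)/f}$.

By Eqs. (8) and (11) and the formula for the minors of an inverse matrix, $\mathcal T^{-1/2}$ is at most a constant times one plus the sum of these four moduli. Hence $\int_I\mathcal T^{1/2}\gtrsim e^{[\sigma-S(E_0)]/f}$. This contradicts Eq. (13) when $E_0$ is close enough to $E_1$. ∎

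## 3. Results for the four arrays

We now take $I=[E_{\min},E_F]$ and $W(E)=E_{\max}-E$, where $E_{\min}$ and $E_{\max}$ are the extremes of $\Sigma$ and $E_{\min}<E_F<E_{\max}$.

The outer minimum in Eq. (17) is then attained at $E_F$. For $\epsilon\ge E_F$, raising $E$ to $E_F$ cannot increase $a$ and leaves $b$ unchanged. For $\epsilon<E_F$ we already have $b\ge S(E_F)$. This proves Eq. (1).

Write $S_F=S(E_F)$. When $S_F>0$, the result takes the form

$$
\bar{\mathcal T}\doteq\big(e^{-2S_F/f}\big)^{\theta},\qquad\theta=\frac12+\frac{M(E_F)}{2S_F},
\tag{18}
$$

where $e^{-2S_F/f}$ is the off-resonance transmittivity at the Fermi level. For explicit evaluation we set $t_n=-1$ and let $\lambda>0$ be the difference between the two site energies.

### 3.1 Periodic and random arrays

In the single-well lattice $\gamma$ vanishes on $\Sigma=[-2,2]$. There is no exponential suppression, and $\bar{\mathcal T}\doteq1$.

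In the double-well lattice, $e_n=(-1)^n\lambda/2$. Here $\gamma$ vanishes on both sub-bands, and $4\sinh^2\gamma=\lambda^2/4-\epsilon^2$ in the minigap. At half filling we recover Zener's action,

$$
S_F=\int_{-\lambda/2}^{\lambda/2}\mathrm{arsinh}\Big(\tfrac12\sqrt{\lambda^2/4-\epsilon^2}\Big)\,d\epsilon=\frac{\pi\lambda^2}{16}+O(\lambda^4).
$$

Every point of $K(E_F)$ has $a=0$ or $b=0$. Hence $M(E_F)=S_F$ and $\theta=1$.

In the random array the $e_n$ independently take the values $\pm\lambda/2$. Almost surely $\Sigma=[-2,2]+\{\pm\lambda/2\}$, and $\gamma>0$ everywhere by Furstenberg's theorem [14]. For $\lambda\le4$ the spectrum is an interval, so $M=0$ and $\theta=1/2$. All moments with $q\ge1/2$ then have the same exponent $S_F$, and the highest resonances are not exponentially small. This proves the resonant picture of [3,4] for a tilted array with binary disorder. For $\lambda>4$, Eq. (1) still applies and accounts for the central gap.

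### 3.2 The Fibonacci array

Let $\alpha=(\sqrt5-1)/2$, let $\{\cdot\}$ denote the fractional part, and fix any phase $\beta$. The Fibonacci array with zero mean site energy is

$$
e_n=\lambda v_n,\qquad v_n=\{n\alpha+\beta\}-\{(n+1)\alpha+\beta\}.
$$

Its spectrum is a Cantor set of zero Lebesgue measure [20]. Define

$$
A_m=\frac{|\sin\pi m\alpha|}{m^2},\qquad
A_-=\sum_{1/2<\{m\alpha\}<\alpha}A_m,\qquad
A_+=\sum_{\{m\alpha\}>\alpha}A_m ,
$$

where the sums run over non-zero integers $m$ of either sign.

**Theorem 3.** *For every $\lambda>0$, one has $1/2<\theta<1$ for Lebesgue-almost every $E_F$. At half filling,*

$$
\lim_{\lambda\to0}\frac{S_F}{\lambda^2}=\frac{A_-+A_1+A_+}{4\pi},\qquad
\lim_{\lambda\to0}\theta=\frac{A_-+A_1}{A_-+A_1+A_+}\in(0.72,\,0.80).
\tag{19}
$$

The limit $f\to0$ is taken first here. We need an integrated version of the weak-disorder formula relating $\gamma$ to the diffraction spectrum [21]. Since the pointwise formula is singular at Bragg peaks, we give a proof.

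**Lemma 6.** *Let $e_n=\lambda v_n$ satisfy (A) and (B), where $v_n$ has zero mean and autocorrelation $c(r)=\int_{[0,\pi)}e^{2ikr}d\mu(k)$. For smooth $\varphi$ with compact support in $(-2,2)$,*

$$
\int\varphi\,\gamma\,d\epsilon=\frac{\pi\lambda^2}{4}\int\frac{\varphi(-2\cos k)}{\sin k}\,d\mu(k)+O(\lambda^3).
\tag{20}
$$

*Proof.* Write $z=\epsilon+i\eta=-2\cos k$ with $\eta>0$ and $\mathrm{Im}\,k>0$. The free Green's function is $e^{ik|r|}/(2i\sin k)$. Expand $N^{-1}\ln|\det(z-J_{1,N})|$ in $\lambda$. Its third derivative is bounded by $C\eta^{-3}$, and its linear term vanishes as $N\to\infty$. With $\gamma_0$ the exponent at $\lambda=0$, this gives

$$
\gamma(z)=\gamma_0(z)+\lambda^2\,\mathrm{Re}\sum_r\frac{c(r)\,e^{2ik|r|}}{8\sin^2k}+\rho(z),\qquad|\rho(z)|\le C\lambda^3\eta^{-3}.
$$

The remainder $\rho$ is harmonic. Thus $Y(\eta)=\int\varphi(\epsilon)\rho(\epsilon+i\eta)\,d\epsilon$ has $Y^{(4)}=\int\varphi^{(4)}\rho=O(\lambda^3\eta^{-3})$, and its lower derivatives at $\eta=1$ are $O(\lambda^3)$. Taylor's formula about $\eta=1$, with integral remainder, gives $Y(0^+)=O(\lambda^3)$.

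After integration against $\varphi$, the $r$-th term of the sum is $O(r^{-2})$ uniformly for $0\le\eta\le1$, by two integrations by parts. We may therefore let $\eta\to0$ term by term. Since $\gamma_0=0$ on $(-2,2)$, the coefficient of $\lambda^2$ is

$$
\frac14\sum_rc(r)\int_0^\pi\frac{\varphi(-2\cos k)}{\sin k}\cos(2kr)\,dk .
$$

Fourier inversion gives Eq. (20). ∎

*Proof of Theorem 3.* Since $\Sigma$ has zero measure, $\Phi'=\gamma>0$ almost everywhere. The point $E_{\max}$ is not isolated in $\Sigma$, so some point of $K(E_F)$ has $a,b>0$. Hence $\theta<1$.

The equality $\theta=1/2$ requires $\frac12[\Phi(E_F)+\Phi(E_{\max})]\in\Phi(\Sigma)$. The set $\Phi(\Sigma)$ has zero measure because $\Phi$ is Lipschitz. As $\Phi'>0$ almost everywhere, the condition holds only for a null set of $E_F$. It remains to prove Eq. (19).

*The total action.* The measure $\mu$ has atoms at $k_m=\pi\{m\alpha\}$, $m\ne0$, with weights $\sin^2(\pi m\alpha)/(\pi m)^2$. By Lemma 6, inside $(-2,2)$ the measure $\lambda^{-2}\gamma\,d\epsilon$ converges to atoms of weight $A_m/4\pi$ at $\epsilon_m=-2\cos k_m$. At half filling $E_F\to0$, where there is no atom, and $E_{\max}\to2$.

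We must check that no extra action accumulates at the band edge. For a real unit vector $\psi$ put $h=2\sum_n\psi(n)\psi(n+1)$. Summation by parts with $|\{x\}-\frac12|\le\frac12$, followed by the Schwarz inequality, gives
$$\Big|\sum_nv_n\psi(n)^2\Big|\le\tfrac12\sqrt{4-h^2}.$$
Hence $\Sigma\subset[-B,B]$ with $B=\sqrt{4+\lambda^2}$. The arcsine measure on this interval has constant logarithmic potential, so Eq. (2) gives

$$
\int_{-B}^{B}\frac{\gamma(\epsilon)\,d\epsilon}{\pi\sqrt{B^2-\epsilon^2}}=\ln\frac B2\le\frac{\lambda^2}8 .
$$

It follows that $\int_{B-\delta}^B\gamma\le C\lambda^2\sqrt\delta$. This proves the first limit in Eq. (19).

*The principal gap.* We next show that the atom at $\epsilon_1$ comes from a single gap. Put $k=\pi\alpha$ and $\epsilon=\epsilon_1+\lambda x$. Write a solution of $J\psi=\epsilon\psi$ as $\psi(j)=u_n^+e^{ikj}+u_n^-e^{-ikj}$ for $j=n-1,n$. Then, exactly,

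$$
u_{n+1}=(1+\lambda Q_n)u_n,\qquad
Q_n=\frac{v_n-x}{2i\sin k}\begin{pmatrix}1&e^{-2ikn}\\-e^{2ikn}&-1\end{pmatrix}.
$$

By equidistribution, averages of $Q_n$ converge, uniformly in the starting site, to

$$
\bar Q=\frac1{2i\sin k}\begin{pmatrix}-x&w\\-\bar w&x\end{pmatrix},\qquad|w|=\frac{\sin k}{\pi}.
$$

Grouping the sites in long blocks of fixed length shows that any product of $\lfloor1/\lambda\rfloor$ consecutive factors equals $e^{\bar Q}+o(1)$. The error is uniform in the starting site and for bounded $x$.

The eigenvalues of $\bar Q$ are $\pm\sqrt{|w|^2-x^2}/(2\sin k)$. For $|x|\le|w|-\delta$ and small $\lambda$, all these products therefore preserve and expand a narrow cone about the unstable direction of $e^{\bar Q}$. Their inverses do the same about the stable direction. This exponential dichotomy yields a bounded Green's function, so $\epsilon\notin\Sigma$. It also gives

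$$
\gamma(\epsilon_1+\lambda x)=\lambda\,\frac{\sqrt{|w|^2-x^2}}{2\sin k}+o(\lambda).
$$

Integrate over $\epsilon$ and let $\delta\to0$. The gap containing $\epsilon_1$ has action at least $\pi|w|^2\lambda^2/(4\sin k)-o(\lambda^2)$, and the leading term equals $A_1\lambda^2/4\pi$.

This gap has length $O(\lambda)$, since the perturbation has norm at most $\lambda$. In units of $\lambda^2/4\pi$, the actions before it and after it therefore have lower limits at least $A_-$ and $A_+$. The sum of the three actions tends to $A_-+A_1+A_+$, so they tend to $A_-$, $A_1$ and $A_+$ separately.

*Evaluation.* Exactly one of $\pm m$ enters $A_-+A_+$ for each $|m|\ge2$. Hence
$$A_-+A_+\le\pi^2/6-1<A_1=0.9320\ldots$$
The midpoint of the action thus lies inside the principal gap, and the minimum in Eq. (1) is attained at one of the edges of that gap. This gives
$$\theta\to\frac{A_1+\min(A_-,A_+)}{A_-+A_1+A_+}.$$

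To four decimals, the terms $|m|=4,9$ contribute $0.0744$ to $A_-$, and the terms $|m|=2,3,5,6,7,8,10$ contribute $0.2768$ to $A_+$. All remaining terms total less than $\sum_{m>10}m^{-2}<0.096$. Therefore $A_-<A_+$, and the bounds in Eq. (19) follow. ∎

### 3.3 Comparison of quasi-periodic and random disorder

Both kinds of disorder localize the gas when the leads are removed. Summing Eq. (7) over the eigenstates gives

$$
\sup_\tau\big|\langle m|e^{-i\tau H_{1,N}}|n\rangle\big|\lesssim
\exp\Big\{-\frac1f\inf_\epsilon\int_\epsilon^{\epsilon+f|m-n|}\gamma\Big\}.
$$

In both arrays $\gamma>0$ almost everywhere. An atom released from one well therefore remains, for all times and with probability tending to one, within $o(1/f)$ sites of it. Bloch oscillations in a periodic lattice, by contrast, extend over a number of sites of order $1/f$. This supports the localization picture of [6], even though the untilted Fibonacci chain has no bound states.

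The similarity between the two arrays does not extend to their resonances. The gapless random array has a level at the midpoint of the action, and so has peaks with $\mathcal T\doteq1$. In the weakly modulated Fibonacci array at half filling, that midpoint lies in the principal gap. By Eq. (15), every resonance near the Fermi level is then exponentially weak.

## 4. Conclusions and future perspectives

We have shown that, to exponential accuracy, weak-force transport through a linear array is determined by two properties of the untilted array: its spectrum and its Lyapunov exponent. They fix the envelopes of the eigenstates, the typical transmittivity, the height of the largest resonance and all energy moments. The exponent $\theta$ of the Fermi-sea average distinguishes periodic, quasi-periodic and random order. The proof rests on the level repulsion produced by the force, which is why it applies equally to deterministic sequences and to binary disorder.

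The results are asymptotic. They give neither prefactors nor a rate of convergence. They therefore do not describe the interference oscillations computed in [6], and we do not claim that the parameters used there lie in the asymptotic regime. Natural next problems are the largest current attainable at the exceptional forces, the crossover when $\lambda^2$ is comparable to $f$, and arrays with several transverse channels.
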